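\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Ass}{\operatorname{Ass}}

\begin{document}

\title[Bounds on asymptotic resurgences]{An elementary proof of the
Guardo--Harbourne--Van Tuyl bounds on asymptotic resurgences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guardo, Harbourne and Van Tuyl bounded the asymptotic resurgences of a
homogeneous ideal $I$ in terms of the degrees of its generators and the
initial degrees of its symbolic powers. Their proof rests on two
substantial results: Kodiyalam's theorem on the regularity of powers, and
the containment theorem of Ein--Lazarsfeld--Smith and Hochster--Huneke.
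We prove their theorem in full, in every characteristic, assuming neither
result. The bound for smooth subschemes comes from one application of
Hilbert's basis theorem to the ideals $I^r:(x_0,\ldots,x_N)$. The bound by
the height comes from one Frobenius power over a finite field.
\end{abstract}

\maketitle

\section{Introduction}

The work of Ein--Lazarsfeld--Smith \cite{ELS} and Hochster--Huneke
\cite{HH} shows that a symbolic power $I^{(m)}$ of a polynomial ideal lies
in the ordinary power $I^r$ once $m/r$ is large enough. Bocci and Harbourne
\cite{BH} named the threshold the resurgence, and estimated it for
zero dimensional subschemes of projective space. Guardo, Harbourne and
Van Tuyl \cite{GHV} then found that an asymptotic form of the threshold
obeys similar estimates for smooth subschemes of any dimension. The purpose
of this note is to give a simpler proof of their main theorem.

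Fix an algebraically closed field $k$ and an integer $N\geq1$. Write
$R=k[\pr^N]=k[x_0,\ldots,x_N]$ and $M=(x_0,\ldots,x_N)$, and let $I$ be a
nonzero proper homogeneous ideal of $R$. With $m$ and $r$ running over the
positive integers, the \emph{resurgence} is
\[
\rho(I)=\sup\{m/r: I^{(m)}\not\subseteq I^r\}.
\]

\subsection{Discussion of results}

The two \emph{asymptotic resurgences} of \cite{GHV} are
\begin{align*}
\rho_a(I)&=\sup\{m/r: I^{(mt)}\not\subseteq I^{rt}\text{ for all }t\gg0\},\\
\rho'_a(I)&=\limsup_{t\to\infty}\rho(I,t),
\end{align*}
where $\rho(I,t)=\sup\{m/r: I^{(m)}\not\subseteq I^r,\ m,r\geq t\}$.
Let $\alpha(I)$ and $\omega(I)$ be the smallest and largest degrees of the
minimal homogeneous generators of $I$, let $\reg(I)$ be its
Castelnuovo--Mumford regularity, and let
$\gamma(I)=\lim_{m\to\infty}\alpha(I^{(m)})/m$. Finally, put
$h=\min(N,h_I)$, where $h_I$ is the largest height of a prime in
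$\Ass(R/I)$.

\begin{theorem}[{\cite[Theorem 1.2]{GHV}}]\label{main}
The following hold for every nonzero proper homogeneous ideal
$I\subset k[\pr^N]$.
\begin{enumerate}
\item[(1)] $1\leq\alpha(I)/\gamma(I)\leq\rho_a(I)\leq\rho'_a(I)\leq\rho(I)\leq h$.
\item[(2)] When $I$ is the ideal of a nonempty smooth subscheme of $\pr^N$,
\[
\rho_a(I)\leq\rho'_a(I)\leq\frac{\omega(I)}{\gamma(I)}
\leq\frac{\reg(I)}{\gamma(I)}.
\]
\item[(3)] When $b,c$ are positive integers with $I^{(c)}\subseteq I^b$ and
$I^{(cm)}=(I^{(c)})^m$ for every $m\geq1$, we have $\rho'_a(I)\leq c/b$.
\end{enumerate}
\end{theorem}

In \cite{GHV}, part (2) is stated only for $\rho_a(I)$. The two asymptotic
resurgences are now known to be equal \cite{HKZ} and to be computable from
Rees valuations \cite{DFMS}; we use neither fact.

The heart of the theorem is part (2). It depends on knowing that
$I^{(r)}/I^r$ vanishes in degrees above $\omega(I)r+C$, with $C$
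independent of $r$. In \cite{GHV} this is obtained by bounding the
saturation degree of $I^r$ by its regularity \cite{BS}, and the regularity
by Kodiyalam's theorem \cite{K} (see also \cite{CHT}). Other routes have
appeared since. Ein, H\`a and Lazarsfeld \cite{EHL} find an explicit $C$
over $\mathbb C$ by means of vanishing theorems. Herzog, Karimi and Mafi
\cite{HKM} pass to the socle of $R/I^r$ and then apply \cite{CHT}. Closest
to our argument is that of Hoa, Nguyen and Trung \cite{HNT}. They prove that
the saturation degree is eventually linear, using local cohomology and
filter-regular sequences to reduce to socles of modules over the Rees
algebra. These papers all prove more than part (2) requires.

We use only the observation that a form of top degree in
$I^{(r)}\setminus I^r$ is a minimal generator of $I^r:M$. Multiplication by
$x_0$ turns the direct sum of the ideals $I^r:M$ into an ideal of the Rees
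algebra, so Hilbert's basis theorem bounds the degrees of such generators.
No Koszul homology, local cohomology or theorem on eventual linearity is
needed. Finite generation of modules of this kind is itself a familiar
idea; see \cite[Proposition 1.1]{CHL} for socles and \cite{Co,FS} for
applications to the $v$-number.

The other deep input in \cite{GHV} is the containment
$I^{(h_Ir)}\subseteq I^r$ of \cite{HH}, which is quoted there to get
$\rho(I)\leq h$. That inequality is equivalent to the following slightly
weaker containment, which we prove directly.

\begin{theorem}[cf.\ \cite{ELS,HH}]\label{height}
If $m>hr$, then $I^{(m)}\subseteq I^r$.
\end{theorem}

The strategy, which combines reductions of ideals, Frobenius powers and
the pigeonhole principle, is that of Hochster and Huneke. It becomes
simpler here for two reasons. Since the inequality $m>hr$ is strict, one
Frobenius power suffices and tight closure is not needed. Since Frobenius
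roots of polynomials have controlled degree, a fact exploited in
\cite{BMS}, the passage to positive characteristic only has to preserve the
ranks of five matrices, and generic freeness is not needed. Our way of
recording local data by a nonzerodivisor is like that in
\cite[Section 4]{BHM}, where it is shown that $\rho(I)<h_I$ for radical
ideals with $h_I\geq2$.

The arguments for $\alpha(I)/\gamma(I)\leq\rho_a(I)$ and for part (3) were
already short, and we follow \cite{BH,GHV} for them.

Section \ref{prelims} collects the textbook facts that we use. Section
\ref{pfmain} proves Theorem \ref{main}, and section \ref{pfheight} proves
Theorem \ref{height}. A reader content to quote \cite{HH}, as \cite{GHV}
does, can stop after section \ref{pfmain}.

\section{Preliminaries}\label{prelims}

From now on $\alpha$, $\omega$ and $\gamma$ stand for $\alpha(I)$,
$\omega(I)$ and $\gamma(I)$.

The $m$th \emph{symbolic power} of $I$ is the homogeneous ideal
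\[
I^{(m)}=\bigcap_{P\in\Ass(R/I)}(I^mR_P\cap R).
\]
Let $W$ be the set of nonzerodivisors on $R/I$, that is, the complement of
the union of these primes $P$. If ideals $B,B'$ satisfy
$BR_P\subseteq B'R_P$ for each such $P$, then prime avoidance applied to
$B':B$ gives an $s\in W$ with $sB\subseteq B'$. Hence $f\in I^{(m)}$ if and
only if $sf\in I^m$ for some $s\in W$.

Since $I^{(m)}I^{(n)}\subseteq I^{(m+n)}$, the sequence $\alpha(I^{(m)})$
is subadditive. By Fekete's lemma the limit $\gamma$ exists and equals
$\inf_m\alpha(I^{(m)})/m$. Suppose that $f\neq0$, $s\in W$ and $sf\in I^m$.
As $s$ is not nilpotent modulo $I$, the Nullstellensatz gives a zero of $I$
in $k^{N+1}$ at which $s$ does not vanish. There $f$ vanishes to order at
least $m$, so $\deg f\geq m$. Thus
\begin{equation}\label{basic}
\alpha(I^{(m)})\geq\gamma m\qquad\text{and}\qquad
1\leq\gamma\leq\alpha\leq\omega\leq\reg(I).
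\end{equation}
The last inequality holds by definition: $\reg(I)$ is the maximum of $j-i$
over the nonzero graded Betti numbers $\beta_{i,j}(I)$, and $\omega$ is the
maximum over those with $i=0$.

Smoothness enters only through the following well known fact:
\begin{equation}\label{smooth}
\text{if $I$ is the ideal of a smooth subscheme, then }
\dim_k I^{(r)}/I^r<\infty.
\end{equation}
To see it, let $Q\neq M$ be a maximal ideal containing $I$. The affine cone
is smooth away from its vertex, so $I_Q$ is generated by a regular
sequence, and therefore each $I_Q^j/I_Q^{j+1}$ is free over $(R/I)_Q$
\cite[Theorems 21.2 and 16.2]{Ma}. Every $s\in W$ acts injectively on these
modules, hence on $(R/I^r)_Q$. So $(I^{(r)}/I^r)_Q=0$. The finitely
generated module $I^{(r)}/I^r$ is thus supported at most at $M$, which
gives \eqref{smooth}.

Two more standard facts are used, both only in section \ref{pfheight}.
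First, a field that is finitely generated as a ring is finite. Second, if
$\mathfrak a$ is a proper ideal in a Noetherian local ring of dimension at
most $h$ with infinite residue field, then $h$ general linear combinations
of generators of $\mathfrak a$ generate an ideal $J$ with
$\mathfrak a^{n+1}=J\mathfrak a^n$ for all $n\gg0$ (Northcott--Rees; see
\cite[Corollary 8.3.9 and Theorem 8.6.6]{SH}). Here ``general'' means that
the residues of the coefficients lie in a suitable nonempty Zariski open
set.

\section{Proof of Theorem \ref{main}}\label{pfmain}

\begin{lemma}\label{colon}
There is a constant $C\geq0$ such that, for every $r$, the ideal $I^r:M$ is
generated by forms of degree at most $\omega r+C$.
\end{lemma}

\begin{proof}
The Rees algebra $S=\bigoplus_{r\geq0}I^rT^r\subseteq R[T]$ is Noetherian
by Hilbert's basis theorem. Multiplication by $x_0$ embeds the $S$-module
$\bigoplus_{r\geq0}(I^r:M)T^r$ in $S$. So this module has finitely many
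generators $f_iT^{r_i}$, and we may take the $f_i$ to be forms. Then
$I^r:M=\sum_{r_i\leq r}I^{r-r_i}f_i$, and $C=\max_i\deg f_i$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The first inequality is in \eqref{basic}. If $m/r<\alpha/\gamma$, then
$\alpha(I^{(mt)})/t$ tends to $m\gamma<r\alpha$. So for all $t\gg0$ we have
$\alpha(I^{(mt)})<rt\alpha=\alpha(I^{rt})$, whence
$I^{(mt)}\not\subseteq I^{rt}$. This proves $\alpha/\gamma\leq\rho_a(I)$.
The definitions give $\rho_a(I)\leq\rho(I,t)\leq\rho(I)$ for every $t$, and
hence the next two inequalities. The last one is Theorem \ref{height}.

(2) We claim that
\begin{equation}\label{linear}
I^{(m)}\not\subseteq I^r\quad\Longrightarrow\quad\gamma m\leq\omega r+C.
\end{equation}
For $m<r$ this is clear, because $\gamma\leq\omega$. For $m\geq r$ we have
$I^{(m)}\subseteq I^{(r)}$, so by \eqref{basic} the set
$I^{(r)}\setminus I^r$ contains a form of degree at least $\gamma m$. By
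\eqref{smooth} it contains a form $f$ of largest degree. Maximality gives
$Mf\subseteq I^r$, that is, $f\in I^r:M$. If $\deg f>\omega r+C$, then
Lemma \ref{colon} would put $f$ in $M(I^r:M)\subseteq I^r$. Therefore
$\gamma m\leq\deg f\leq\omega r+C$, as claimed.

Dividing \eqref{linear} by $\gamma r$ gives
$\rho(I,t)\leq\omega/\gamma+C/(\gamma t)$, and so
$\rho'_a(I)\leq\omega/\gamma$. The other two inequalities come from (1) and
\eqref{basic}.

(3) With $j=\lceil r/b\rceil$ we have
$I^{(cj)}=(I^{(c)})^j\subseteq I^{bj}\subseteq I^r$. So
$I^{(m)}\not\subseteq I^r$ forces $m<cj<cr/b+c$. Hence
$\rho(I,t)\leq c/b+c/t$, and we let $t\to\infty$.
\end{proof}

\begin{remark}
The proof of (2) applies whenever all the modules $I^{(r)}/I^r$ have finite
length. This includes the ideals of local complete intersections in $\pr^N$
and of arbitrary zero dimensional subschemes.
\end{remark}

\section{Proof of Theorem \ref{height}}\label{pfheight}

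\begin{proof}[Proof of Theorem \ref{height}]
Let $m>hr$, and suppose that $f\in I^{(m)}\setminus I^r$ is a form, of
degree $d$. Choose $s\in W$ with $sf\in I^m$. If $M\in\Ass(R/I)$, then
$s(0)\neq0$, and the degree $d$ component $s(0)f$ of $sf$ lies in
$I^m\subseteq I^r$, a contradiction. So $M\notin\Ass(R/I)$, and $h=h_I$.

Apply the Northcott--Rees theorem to $IR_P$ for each $P\in\Ass(R/I)$. There
are finitely many $P$ and $k$ is infinite, so $h$ general $k$-linear
combinations $y_1,\ldots,y_h$ of homogeneous generators $g_i$ of $I$ serve
for all $P$ at once. Put $J=(y_1,\ldots,y_h)$. After multiplying $s$ by an
element of $W$, we have for some $n$:
\begin{enumerate}
\item[(a)] $J\subseteq I$, \ $sf\in I^m$, \ and $sI^{n+1}\subseteq JI^n$;
\item[(b)] $f\notin I^r$;
\item[(c)] if $\deg u\leq d$ and $s^{h+1}u\in I$, then $u\in I$.
\end{enumerate}
We show that these three conditions are incompatible.

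We first replace $k$ by a finite field. Condition (a) is witnessed by
finitely many polynomial identities. With $D=d+(h+1)\deg s$, condition (c)
says that multiplication by $s^{h+1}$ is an injection
$R_{\leq d}/I_{\leq d}\to R_{\leq D}/I_{\leq D}$. So (b) and (c) depend
only on the dimensions of the five vector spaces
\[
(I^r)_d,\qquad kf+(I^r)_d,\qquad I_{\leq d},\qquad I_{\leq D},\qquad
s^{h+1}R_{\leq d}+I_{\leq D}.
\]
Because the $g_i$ are forms, each space is spanned by a finite list of
products of monomials, $f$, $s$ and the $g_i$, and the list depends only on
the degrees. Each dimension is therefore the rank of a matrix whose entries
are integer polynomials in the coefficients of $f$, $s$ and the $g_i$. Let
$A\subseteq k$ be the subring generated by the coefficients of all the
polynomials chosen so far, including those in the identities, and by the
inverse of one largest nonzero minor of each nonzero matrix. Reduction
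modulo a maximal ideal of $A$ preserves the identities and the ranks. Thus
we may assume that (a), (b) and (c) hold over a finite field.

Let $q$ be a power of the characteristic and put $a=\lfloor q/r\rfloor$.
Since $m/r>h$, we can take $q$ so large that $am\geq hq+n$. For an ideal
$B$, write $B^{[q]}$ for the ideal generated by the $q$th powers of its
elements. By (a) and induction, $s^jI^{n+j}\subseteq J^jI^n$ for all $j$.
Also, a product of $hq$ of the elements $y_1,\ldots,y_h$ is divisible by
some $y_i^q$. Hence
\begin{equation}\label{pigeon}
s^{(h+1)q}f^a=s^{hq}s^{q-a}(sf)^a\in s^{hq}I^{hq+n}
\subseteq J^{hq}\subseteq I^{[q]}.
\end{equation}

Over a finite field, every polynomial $F$ has a unique expression
$F=\sum_\mu\phi_\mu(F)^q\mu$, where $\mu$ runs over the monomials with all
exponents less than $q$. The maps $\phi_\mu$ are additive, and they satisfy
$\phi_\mu(u^qF)=u\phi_\mu(F)$ and $\deg\phi_\mu(F)\leq(\deg F)/q$. In
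particular, $\phi_\mu(B^{[q]})\subseteq B$ for every ideal $B$.

Applying $\phi_\mu$ to \eqref{pigeon} gives $s^{h+1}\phi_\mu(f^a)\in I$.
As $\deg\phi_\mu(f^a)\leq ad/q\leq d$, condition (c) gives
$\phi_\mu(f^a)\in I$ for every $\mu$, and so $f^a\in I^{[q]}$. Since
$ar\leq q$, it follows that $f^q\in(I^{[q]})^r=(I^r)^{[q]}$. Then
$f=\phi_1(f^q)\in I^r$, contradicting (b).
\end{proof}

\end{document}
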